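# The possible addition energies of a nanocrystal single-electron transistor

Claude

*Autonomous unpublished manuscript*

**A single-electron transistor measures the energies needed to place successive carriers on a semiconductor nanocrystal.<sup>1</sup> Such spectra have now been resolved in several materials<sup>2,3</sup> and calculated for specified band structures and surroundings.<sup>4,5</sup> It is also known that repulsion alone can make an addition energy negative.<sup>6–11</sup> These studies do not say which spectra are possible, and so cannot rule out exchange, correlation or screening as the cause of an anomalous measurement. Here we determine the possible values of the first three addition energies of a ligand-coated spherical nanocrystal. They obey six linear inequalities, whatever the band structure, confining potential and electrode layout. Conversely, every triple that obeys the inequalities strictly is produced exactly by some device, effective mass and potential. For unscreened electrons, the same method characterizes the spectrum for any number of particles, up to an overall scale. With nominal dimensions and typical static permittivities, the energies assigned to the first holes in the original CdSe transistor<sup>1</sup> violate all six inequalities.**

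We consider the following idealized device. Carriers of one type are confined to a ball $\Omega$ of radius $R$ and relative permittivity $\epsilon_1$. The ball is surrounded by a ligand shell of thickness $d$ and permittivity $\epsilon_2$. Outside the shell there may be any arrangement of dielectrics and of electrodes held at fixed potentials. Two carriers repel with an energy $W(x,y)$, equal to $e^2/\epsilon_0$ times the electrostatic Green function that vanishes on the electrodes. For $N$ carriers the Hamiltonian is

$$H_N=\sum_i h_i+\sum_{i<j}W(x_i,x_j),\tag{1}$$

acting on antisymmetric wavefunctions.

The one-carrier Hamiltonian $h$ is any self-adjoint operator that is bounded below, and it may be restricted to a chosen set of bands. It can include spin–orbit coupling, band mixing, disorder, traps, magnetic fields and the attraction of a carrier to its own image. Exchange and correlation in equation (1) will be treated exactly. We write $E_N$ for the lowest energy, assumed finite, and set $E_0=0$. As in Ref. 1, the addition energy of the $N$th carrier is $\Delta_N=E_N-2E_{N-1}+E_{N-2}$.

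The quantities that turn out to be constrained are

$$U_{n,N}=\frac{2}{N-n}\left(\frac{E_N}{N}-\frac{E_n}{n}\right),\qquad 1\le n<N.\tag{2}$$

Since $E_N/N=E_1+\sum_{k=2}^N[1-(k-1)/N]\Delta_k$, each $U_{n,N}$ is a weighted average of $\Delta_2,\dots,\Delta_N$ with positive weights. In the Coulomb blockade model with no level spacing, they all equal the charging energy.

The most strongly screened device has its ligand shell completely coated with metal. We call its interaction $W_c$. For two points on the nanocrystal surface, separated by an angle with cosine $t$, matching spherical harmonics gives $W_c=G(t)$, with the Legendre expansion

$$G(t)=\frac{e^2}{4\pi\epsilon_0R}\sum_{l\ge0}\frac{2l+1}{D_l}P_l(t),\qquad D_l=\epsilon_1l+\epsilon_2\left[l+1+\frac{(2l+1)q^{2l+1}}{1-q^{2l+1}}\right].\tag{3}$$

Here $q=R/(R+d)$. The capacitance of this device is $C=4\pi\epsilon_0RD_0$.

Our main result is given in Table 1. *Every device of the form (1) satisfies the six inequalities listed there. Every triple $(\Delta_2,\Delta_3,\Delta_4)$ that satisfies them strictly occurs in the metal-coated device, for a parabolic band and a smooth potential.* Apart from its boundary, the set of possible triples is therefore determined exactly.

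| Average | Inequality | Left side in Ref. 1 (meV) |
|---|---|---|
| $U_{1,2}$ | $\Delta_2\ge G(-1)$ | 14 |
| $U_{1,3}$ | $(2\Delta_2+\Delta_3)/3\ge G(-1/2)$ | 19 |
| $U_{2,3}$ | $(\Delta_2+2\Delta_3)/3\ge G(-1/2)$ | 24 |
| $U_{1,4}$ | $(3\Delta_2+2\Delta_3+\Delta_4)/6\ge G(-1/3)$ | 20.3 |
| $U_{2,4}$ | $(\Delta_2+2\Delta_3+\Delta_4)/4\ge G(-1/3)$ | 23.5 |
| $U_{3,4}$ | $(\Delta_2+2\Delta_3+3\Delta_4)/6\ge G(-1/3)$ | 23 |

Table 1. The constraints on the first four carriers. The last column uses the central values of $\Delta_2=14\pm2$, $\Delta_3=29\pm3$ and $\Delta_4=22\pm2$ meV, reported by Klein *et al.*<sup>1</sup>

This result follows from three statements about arbitrary $N$. They involve two purely electrostatic energies,

$$A_N=\inf_{x_1,\dots,x_N}\frac{2}{N(N-1)}\sum_{i<j}W(x_i,x_j),\qquad B_N=\inf_{\rho_1,\dots,\rho_N}\ \max_{i<j}W(\rho_i,\rho_j).$$

The $\rho_i$ are probability distributions on finite, mutually disjoint subsets of $\Omega$, and $W(\rho_i,\rho_j)$ is their mutual energy. Drawing one point from each distribution shows that $A_N\le B_N$.

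**(I)** *For every $h$ and all $1\le n<N$, $U_{n,N}\ge A_N$.*

**(II)** *Let numbers $\Delta_2,\dots,\Delta_M$ satisfy $U_{n,N}>B_N$ for all $1\le n<N\le M$. For every sufficiently small mass $m$, there is a smooth bounded potential $V$ such that spin-1/2 carriers with $h=-\hbar^2\nabla^2/2m+V$, and a hard wall at the boundary of $\Omega$, have exactly these addition energies.*

**(III)** *Every device has $W\ge W_c$. For $W_c$, we have $A_N=B_N=G(-1/(N-1))$ when $N=2,3,4$. Both $A_N$ and $B_N$ tend to $e^2/C$ as $N\to\infty$.*

In (II), $V$ is the total one-carrier potential, including the image term. Statements (I) and (II) hold in any connected open $\Omega\subset\mathbb R^3$. They use only that $W$ is symmetric and non-negative, and differs from $\kappa/|x-y|$ by a continuous function for some $\kappa>0$. In the nanocrystal, $\kappa=e^2/4\pi\epsilon_0\epsilon_1$.

Statement (I) can be understood using the averaging argument behind the Hall–Post inequalities.<sup>12,13</sup> Take any normalized $N$-carrier state of finite energy $E$, and put $w=\langle W(x_1,x_2)\rangle$. All pairs are equivalent, so $w\ge A_N$ and

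$$E/N=\langle h_1\rangle+(N-1)w/2.$$

Fixing the positions and internal indices of the last $N-n$ carriers leaves an admissible $n$-carrier function. Applying the variational principle to it, and integrating over the fixed variables, gives

$$E_n/n\le\langle h_1\rangle+(n-1)w/2.$$

Subtracting, and minimizing over states, proves (I).

The converse (II) is the main new step. The idea is to store each charge state in its own group of orbitals, and to make different groups repel strongly. We first construct orbitals with prescribed repulsions. We then choose their energies, and finally remove all approximation errors. The strategy of approximating a finite model and correcting it topologically follows Colin de Verdière's work on prescribed one-particle spectra.<sup>14</sup>

Suppose that we are given distributions $\rho_1,\dots,\rho_L$ on disjoint finite sets, and numbers $J_{ab}=J_{ba}>W(\rho_a,\rho_b)$ for $a\ne b$. We claim that there are disjoint wells $\Omega_a$, with ground-state orbitals $\phi_a$ all at zero energy, such that:

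- each $W(\phi_a^2,\phi_b^2)$ with $a\neq b$ is as close to $J_{ab}$ as we wish;
- each $W(\phi_a^2,\phi_a^2)$ is as large as we wish.

To see this, pick a different new point $z_{ab}$ for each pair $a<b$. For a small weight $p$, place a partner $z_{ba}$ at the distance

$$|z_{ab}-z_{ba}|=\frac{\kappa p^2}{J_{ab}-W(\rho_a,\rho_b)},$$

and define

$$\rho_a'=[1-(L-1)p]\,\rho_a+p\sum_{b\ne a}\delta_{z_{ab}}.$$

The close pair contributes $J_{ab}-W(\rho_a,\rho_b)+O(p^2)$ to $W(\rho_a',\rho_b')$. Every other new term involves points that stay apart, and is $O(p)$. Hence $W(\rho_a',\rho_b')\to J_{ab}$ as $p\to0$. We fix a sufficiently small $p$.

In three dimensions the points of each $\rho_a'$ can be joined by arcs, with the arcs for different $a$ disjoint. Thickening them gives smooth, bounded, connected wells $\Omega_a$ with disjoint closures inside $\Omega$. Choose a smooth $f_a\ge0$, compactly supported in $\Omega_a$, whose square consists of narrow bumps carrying the weights of $\rho_a'$. As the bumps narrow, the mutual energies converge and the self-energies diverge.

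Let $\chi_a>0$ be the lowest Dirichlet mode of $\Omega_a$. For small $\eta>0$, let $\phi_a$ be the normalized multiple of $f_a+\eta\chi_a$. Its Coulomb integrals tend to those of $f_a$ as $\eta\to0$. The potential $V_0=\nabla^2\phi_a/\phi_a$ is smooth in $\Omega_a$ and constant near its boundary. Since $\phi_a$ is positive and satisfies $(-\nabla^2+V_0)\phi_a=0$, it is the non-degenerate ground state of that well. This proves the claim.

We now choose the groups. Let $E_1^*=0,E_2^*,\dots,E_M^*$ be the energies with the desired second differences, and let $U_{n,N}$ refer to these. Group $N$ will contain $N$ orbitals, for $N=1,\dots,M$. For $N\ge2$, choose $u_N$ with

$$B_N<u_N<\min_{n<N}U_{n,N},$$

and set $u_1=0$. By the definition of $B_N$, group $N$ can be assigned $N$ distributions whose mutual energies are all below $u_N$. Small displacements make the supports of different groups disjoint.

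Apply the claim with $J_{ab}=u_N$ inside group $N$, to within an error $\delta$. Make all self-energies, and all repulsions between different groups, exceed a large number $\Lambda$. Give each orbital of group $N$ the energy $v_N+\xi_N$, where

$$v_N=E_N^*/N-(N-1)u_N/2$$

and the $\xi_N$ are small adjustable offsets. This is done by adding the potential $v=\sum_N(v_N+\xi_N)\theta_N$. The smooth cutoffs $0\le\theta_N\le1$ have disjoint compact supports, and $\theta_N=1$ on the wells of group $N$.

Consider first only states built from the orbitals $\phi_a$. Their supports are disjoint, so all exchange and hopping integrals vanish and the energy is diagonal in the occupation numbers. Ignoring $\xi$ and $\delta$, placing $n\le N$ carriers in distinct orbitals of group $N$ costs

$$nv_N+\tfrac12n(n-1)u_N=E_n^*+\tfrac12n(N-n)(U_{n,N}-u_N).\tag{4}$$

The last term is absent for $N=n$, and is positive for $N>n$. Let $\gamma>0$ be its least value over $n<N\le M$. Set $\tau=\gamma/4M$ and $\delta=\tau/M^2$, and restrict the offsets to the cube $|\xi_N|\le\tau$.

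The offsets then change equation (4) by at most $\gamma/4$, and the errors in $J_{ab}$ change it by at most $\tau/2$. Every other configuration of $n\le M$ carriers uses two groups or occupies an orbital twice. Its energy is at least $\Lambda-M(\max_N|v_N|+\tau)$, and we choose $\Lambda$ so that this exceeds $\max_nE_n^*+\gamma$. The best configuration of $n$ carriers is thus the singly filled group $n$. Its energy $\mathcal E_n(\xi)$ satisfies

$$|\mathcal E_n(\xi)-E_n^*-n\xi_n|\le\tau/2.\tag{5}$$

Next we admit all states in the wells, keeping hard walls around them. With $\alpha=\hbar^2/2m$ and the potential $\alpha V_0+v$, the $n$-carrier Hamiltonian is

$$\alpha K+\sum_iv(x_i)+\sum_{i<j}W(x_i,x_j),\qquad K=\sum_i\left[-\nabla_i^2+V_0(x_i)\right].$$

The operator $K$ is non-negative and has discrete spectrum. Its null space consists of the states just considered. The ground energy is at most $\mathcal E_n(\xi)$, so the ground state has $\langle K\rangle=O(1/\alpha)$.

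Because $K$ has a gap above zero and $V_0$ is bounded, the component outside the null space tends to zero in the Sobolev space $H^1$ as $\alpha\to\infty$. Hardy's inequality makes $\langle W\rangle$ continuous in $H^1$. The ground energy therefore tends to $\mathcal E_n(\xi)$ as $m\to0$.

To soften the walls, extend $V_0$ smoothly with compact support, and take

$$V=\alpha V_0+v+\beta\zeta.$$

Here $0\le\zeta\le1$ is smooth, vanishes exactly on the closed wells, and equals one outside a compact subset of $\Omega$. The lowest energy is at most its hard-wall value.

As $\beta\to\infty$ at fixed $m$, nearly minimizing states stay bounded in $H^1$ and have $\langle\zeta\rangle=O(1/\beta)$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a normalized state confined to the wells. Since products of wells have Lipschitz boundaries, this state obeys the hard-wall condition. Lower semicontinuity of the kinetic and repulsive energies then shows that the lowest energy converges to its hard-wall value.

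Both limits are uniform on the cube, because all these $n$-carrier energies are Lipschitz in $\xi$ with constant $n$ in the maximum norm. Take any sufficiently small $m$, and then a sufficiently large $\beta$. By equation (5), the exact energies satisfy

$$|E_n(\xi)-E_n^*-n\xi_n|\le\tau,\qquad n=1,\dots,M.$$

The continuous map $\xi_n\mapsto\xi_n-[E_n(\xi)-E_n^*]/n$ therefore sends the cube into itself. By Brouwer's theorem it has a fixed point, where $E_n=E_n^*$ for every $n\le M$. This proves (II).

We turn to the electrostatics in (III). For a source in $\Omega$, the difference $W-W_c$ solves the source-free electrostatic equation in the ball of radius $R+d$. It is non-negative on the surface of that ball, so the maximum principle gives $W\ge W_c$.

The rest depends on the shape of $G$. Let $T=-\epsilon^{-1}\partial_r\,\epsilon r^2\partial_r$ be the radial operator on $(0,R+d)$, with weight $\epsilon(r)\,dr$ and a Dirichlet condition at $R+d$. It is bounded below by a positive constant, since Hardy's inequality gives $\int r^2f'^2dr\ge\frac14\int f^2dr$. The number $1/(RD_l)$ is the Green function of $T+l(l+1)$ at $r=r'=R$. The spectral theorem therefore gives a positive measure $\sigma$ on $(0,\infty)$, independent of $l$, such that

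$$\frac1{D_l}=\int\frac{\sigma(ds)}{s+l(l+1)}.\tag{6}$$

Comparing Legendre coefficients shows that

$$G(t)=\frac{e^2}{4\pi\epsilon_0R}\int Q_s(t)\,\sigma(ds),$$

where $Q_s>0$ is $4\pi$ times the Green function of $s-\nabla^2$ on the unit sphere.

In the variable $z=(1+t)/2$, the function $Q_s$ is regular at $z=0$ and solves $[z(1-z)Q_s']'=sQ_s$. Its power series $\sum_kc_kz^k$ thus obeys $(k+1)^2c_{k+1}=[k(k+1)+s]c_k$. For $k\ge1$ this gives

$$kc_k=sc_0\prod_{j=1}^{k-1}\left[1+\frac{s}{j(j+1)}\right].$$

The singularity at the source is $Q_s\sim-\ln(1-z)$, which requires $kc_k\to1$. Hence

$$Q_s(-1)=c_0=\frac1s\prod_{j\ge1}\left[1+\frac{s}{j(j+1)}\right]^{-1},\tag{7}$$

and all the $c_k$ are positive. It follows that $G=\sum_kg_kz^k$ with $g_k>0$. In particular, $G$ is increasing and convex in $t$.

The interaction $W_c$ is continuous for distinct points of the closed nanocrystal, and diverges as $1/|x-y|$ up to constant factors.<sup>15</sup> Inside the nanocrystal it is superharmonic in each variable. By the minimum principle, point charges can be moved to the surface, one at a time, without raising their energy.

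Let their directions be the unit vectors $\hat x_i$. Since $|\sum_i\hat x_i|^2\ge0$, the mean of $\hat x_i\cdot\hat x_j$ over pairs is at least $-1/(N-1)$. Monotonicity and Jensen's inequality give $A_N\ge G(-1/(N-1))$. This is the familiar argument for the optimality of a regular simplex.<sup>16</sup> For $N=2,3,4$, an antipodal pair, an equatorial triangle and a tetrahedron have all cosines equal to $-1/(N-1)$. Approaching them from inside gives $B_N\le G(-1/(N-1))$, so equality holds throughout.

For large $N$, note that $z^k$ is a positive-definite kernel on the sphere, with mean $1/(k+1)$. Applying this to $N$ point charges minus a uniform compensating charge gives $\sum_{i,j}z_{ij}^k\ge N^2/(k+1)$. The mean of $z_{ij}^k$ over distinct pairs is thus at least $1/(k+1)-1/(N-1)$. Keeping any finite number of terms of $G$, we find

$$\liminf_{N\to\infty}A_N\ge\sum_k\frac{g_k}{k+1}=\frac{e^2}{C}.$$

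On the other hand, uniform charges on $N$ distinct concentric spheres just inside the surface have mutual energies arbitrarily close to $e^2/C$. So do their finite approximations. Hence $B_N\le e^2/C$. This completes the proof of (III), and of the main result.

We now consider unscreened electrons, for which $\Omega=\mathbb R^3$, $W=e^2/4\pi\epsilon_0|x-y|$ and $A_N=B_N=0$. The two conditions then match for every $N$. If $H_N$ has a ground state, then $w>0$ and (I) is strict. The potentials in (II) do have ground states for $N\le M$, by the HVZ theorem:<sup>17</sup> $V=\beta$ at large distances, and $E_N<E_{N-1}+\beta$ when $\beta$ is large. Finally, rescaling lengths changes $m$ into the electron mass $m_e$ and multiplies all energies by $m_e/m$.

Thus *a sequence $\Delta_2,\dots,\Delta_M$ is, up to a positive factor, the addition spectrum of bound electrons in some smooth potential if and only if*

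$$\sum_{k=2}^N(k-1)\Delta_k>0\qquad\text{for }N=2,\dots,M.\tag{8}$$

Equivalently, the energy per electron must increase strictly with $N$.

Equation (8) goes beyond the known examples of negative addition energies. Lieb found $\Delta_3<0$ for hard spheres,<sup>6</sup> and Raikh, Glazman and Zhukov found pairing in localized clusters.<sup>7</sup> For the pure Coulomb interaction, Di Marino, Lewin and Nenna obtained $\Delta_4<0$, as well as large jumps in charge at large $N$.<sup>9</sup> Negative values have since been reported for many-electron clusters of real atoms and molecules.<sup>10,11</sup> For classical point charges with Coulomb repulsion, however, $\Delta_3$ cannot be negative (see Ref. 9). Equation (8) shows that for quantum electrons the ratio $\Delta_3/\Delta_2$ takes every value above $-1/2$, and no other. To our knowledge, this is the first proof that three Coulomb electrons suffice to violate the convexity of $E_N$.

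Carriers can also enter in arbitrary bunches. Putnam and Raikh found bunches of three in a screened classical cluster, and asked about larger ones.<sup>8</sup> Choose any finite set of charge numbers containing 0 and 1. Interpolate $N(N-1)$ linearly between them, and raise the value slightly at each omitted number. Append one very large final energy, which by (I) excludes all higher charges over the range of interest. The energy per carrier is strictly increasing, so a sufficiently large multiple of this sequence satisfies (II). As the chemical potential rises, exactly the chosen charge states appear.

We next compare Table 1 with the CdSe data. Klein *et al.*<sup>1</sup> noted that their $\Delta_2$ was unexpectedly small, and called for calculations including exchange, correlation and screening by the electrodes. All such calculations within equation (1) are bounded below by $G(-1)$.

This number can itself be bounded in closed form. Since $\sum_{j\ge6}1/[j(j+1)]=1/6$, the factors with $j\ge6$ in equation (7) have a product of at least $\exp(-s/6)\ge1-s/6$. Making this replacement, expanding in partial fractions and using equation (6), we obtain

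$$G(-1)\ge\frac{e^2}{4\pi\epsilon_0R}\cdot\frac1{14}\left(\frac{14}{D_0}-\frac{40}{D_1}+\frac{50}{D_2}-\frac{35}{D_3}+\frac{13}{D_4}-\frac{2}{D_5}\right).\tag{9}$$

The reported dimensions are $R=2.75$ nm and $d=1.2$ nm, so $e^2/4\pi\epsilon_0R=523.6$ meV. For $l=0,\dots,5$, the square bracket in equation (3) equals 3.2917, 3.5279, 3.9777, 4.6027, 5.3597 and 6.2088. The resulting bounds are listed in Table 2.

| | $\epsilon_2=2.3$ | $\epsilon_2=2.6$ |
|---|---|---|
| $\epsilon_1=10$ | 26 meV | 21 meV |
| $\epsilon_1=6.2$ | 18 meV | 14 meV |

Table 2. Lower bounds on $\Delta_2$ from equation (9), rounded down. The permittivities are assumed values. The rows are typical static and optical values for CdSe, and the columns are representative of hydrocarbon layers.

For $\epsilon_1=10$ and $\epsilon_2=2.3$, the reported $\Delta_2=14\pm2$ meV lies at least six quoted uncertainties below the smallest possible value. Since $G$ is increasing, all six central values in Table 1 are then too small. For these parameters, no band structure, electrode layout or many-body effect within equation (1) can account for the assignment. Either the 14 meV gap does not belong to the one-hole state, or the device departs from the assumed model. The small gap cannot be explained by a skipped charge state. The range of chemical potential over which one hole is stable is at least $\inf_{N\ge2}NU_{1,N}/2\ge G(-1)$.

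Some limitations remain. The comparison with experiment depends on the dimensions and permittivities, and the last entry of Table 2 does not exclude the data. Equation (1) omits lattice relaxation, the motion of background charges and leakage of carriers into the ligands. The potentials in (II) are finely structured, and the proof gives no practical estimate of the mass required. They show that Table 1 cannot be improved without information about $h$, but not that every allowed triple can be made in CdSe. For five or more carriers in a finite nanocrystal, we have shown only that the necessary and sufficient thresholds approach the same limit as $N$ grows.

These results provide a test of addition spectra that requires no band-structure calculation. A measurement of the dimensions and permittivities fixes three thresholds, and any assignment of the first four charge states must respect them. Finding the exact conditions for five or more carriers, and including lattice relaxation, are natural next steps.
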